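\documentclass[abstract,headings=normal,DIV=13]{scrartcl}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ELL}{\mathfrak{L}}
\newcommand{\ESS}{\mathfrak{S}}
\newcommand{\wx}{\widetilde{x}}
\newcommand{\whx}{\widehat{x}}
\newcommand{\wX}{\widetilde{X}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Commuting B\"acklund transformations\\ of relativistic Toda type.\\ Classification of three-point 2-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Boll, Petrera and Suris proved that B\"acklund transformations of relativistic Toda type commute if they come from a translation-invariant three-point 2-form with consistent corner equations. We drop translation invariance, prove the converse for maps which commute transversally, and determine locally all solutions of the consistency condition. Every regular consistent system of corner equations comes, after point transformations, from a 3D consistent system of multi-affine quad-equations with the tetrahedron property. No algebraicity is assumed: the two missing fields, and the coordinates in which the equations become multi-affine, are constructed from the Lagrangians. The non-regular systems which arise from commuting maps are described completely, and they contain arbitrary functions. As an application, we derive a zero curvature representation from commutativity.
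\end{abstract}

\section{Introduction}

The starting point of this paper is the main theorem of Boll, Petrera and Suris \cite{BPS15} on B\"acklund transformations of relativistic Toda-type systems, see also the review \cite{Sur18}. It belongs to the theory of Lagrangian multiforms, or pluri-Lagrangian systems, which goes back to Lobb and Nijhoff \cite{LN09} and was formulated in terms of corner equations in \cite{BPS14}. The theorem concerns three-point 2-forms whose Lagrangians depend only on differences of the fields. It says that if the corner equations of such a form are consistent, then the symplectic maps generated by it commute. Consistency is a hypothesis, which is then established for a list of examples. This leaves two questions. Is the hypothesis necessary? Which Lagrangians satisfy it?

The known general results go from quad-equations to Lagrangians. Multi-affine 3D consistent quad-equations with the tetrahedron property were classified in \cite{ABS03,ABS09,Bol11}, and Lagrangians for them were given in \cite{LN09,BS10,BS12}. For the list of \cite{ABS03}, consistency of the corner equations was proved in \cite{BPS14} and analyzed further in \cite{BPS16,RV25}. In all these classifications, multi-affinity is an assumption. Moreover, \cite{BPS14} exhibits a consistent 2-form which is presented as not coming from a multidimensionally consistent system of quad-equations. Adler \cite{Adl00} classified translation-invariant discrete systems of relativistic Toda type by a different criterion, namely invariance of their form under Legendre transformations. Quadratic 2-forms were studied in \cite{BS14}. We know of no earlier classification of nonlinear consistent corner equations, even in the translation-invariant case.

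We answer both questions locally, for arbitrary holomorphic Lagrangians. The paper is organized as follows.
\begin{itemize}
\item In section \ref{sect: comm}, we show that two maps of relativistic Toda type on a periodic chain with $N\ge3$ sites commute transversally \emph{if and only if} their Lagrangians can be completed to consistent actions on the elementary cubes (Theorem \ref{th: comm}). Thus, local superposition formulae are forced by commutativity.
\item In section \ref{sect: three-leg}, we express multi-affinity of a single three-leg equation through Schwarzian derivatives.
\item Section \ref{sect: main} contains the main result, Theorem \ref{th: main}. Every regular consistent system of corner equations comes from a 3D consistent cube of multi-affine quad-equations with the tetrahedron property. The corresponding coordinates are unique up to M\"obius transformations. The proof involves no case distinctions.
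\item In section \ref{sect: nonreg}, we determine the non-regular systems, including those of non-relativistic type. This completes the description of transversally commuting pairs (Corollary \ref{cor: all}) and shows that regularity cannot be dropped from Theorem \ref{th: main}.
\item Finally, in section \ref{sect: zcr}, we derive a zero curvature representation. It accounts for the double-valuedness of periodic B\"acklund transformations found in \cite{BPS15}.
\end{itemize}

\section{Corner equations and commutativity}\label{sect: comm}

All functions are holomorphic and all statements are local. A point of a manifold is called generic if it lies outside a proper analytic subset.

\subsection{Three-point 2-forms}

A three-point 2-form on $\Z^m$ is given by
\[
\mathcal L(\sigma_{ij})=L_i(x,x_i)-L_j(x,x_j)-\Lambda_{ij}(x_i,x_j),\qquad \Lambda_{ij}(x,y)=-\Lambda_{ji}(y,x),
\]
where indices of $x$ denote lattice shifts. Its action over the boundary of an elementary cube contains neither $x$ nor $x_{ijk}$. The other six fields sit at the vertices of an octahedron, and the action is of the following type.

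\begin{defi}
An \emph{octahedral action} is a function
\[
S=\sum_{uv}f_{uv}(x_u,x_v),
\]
where the sum runs over the twelve edges of an octahedron. We denote the Hessian of $S$ by $H$, and write $h_{uv}=H_{uv}=\partial_u\partial_vf_{uv}$ for an edge $uv$. The \emph{corner equations} are $\partial_uS=0$. The action is \emph{consistent} if the set of their solutions contains a four-dimensional manifold $M$. It is \emph{regular} if, in addition, the twelve functions $h_{uv}$ and the six functions $H_{uu}$ are non-zero on $M$.
\end{defi}

No relation between the twelve functions $f_{uv}$ is assumed. For opposite vertices $u,\bar u$ we have $H_{u\bar u}=0$. If all $h_{uv}\ne0$, then $H$ has rank at least 2, and consistency is the condition of minimal rank used in \cite{BPS14,BPS15}. The conditions $H_{uu}\ne0$, $H_{\bar u\bar u}\ne0$ mean that the four fields on the equator between $u$ and $\bar u$ are coordinates on $M$.

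\subsection{Commutativity is equivalent to consistency}

Fix $N\ge3$ and take the index $n$ modulo $N$. The map $F_i:(x,p)\mapsto(\wx,\widetilde p)$ is defined by $p_n=-\partial\ELL_i/\partial x_n$, $\widetilde p_n=\partial\ELL_i/\partial\wx_n$, where
\begin{equation}\label{eq: Lagr}
\ELL_i(x,\wx)=\sum_{n}\Big(L_i(x_n,\wx_n)-L_0(x_n,x_{n+1})-\Lambda_{i0}(\wx_n,x_{n+1})\Big).
\end{equation}
The map $F_j:(x,p)\mapsto(\whx,\widehat p)$ is defined in the same way, with the same $L_0$. The Lagrangians are germs at the points where they are evaluated, and they may depend on $n$. We assume that the mixed derivatives of $L_i$, $L_j$, $\Lambda_{i0}$, $\Lambda_{j0}$ are non-zero, and that the mixed Hessians of $\ELL_i$, $\ELL_j$ are invertible, so that the maps have local branches. Nothing is assumed about $L_0$, and no function $\Lambda_{ij}$ is given.

The maps $G_k$ of \cite{BPS15} need no separate treatment. Their generating function is $-\ELL_k(y,x)$ with $y_n=\wx_{n-1}$, so $G_k$ is $F_k^{-1}$ followed by the shift of the chain.

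Write $z$ for the doubly shifted field, and put
\[
\ESS=\ELL_i(x,\wx)+\ELL_j(\wx,z)-\ELL_j(x,\whx)-\ELL_i(\whx,z).
\]
Critical points of $\ESS$ correspond to points where the two compositions of $F_i$ and $F_j$ agree \cite{Sur13}. Fix one of them as the base point. The branches selected by it commute if and only if the critical set contains a $2N$-dimensional manifold $\mathcal M$ through the base point.

\begin{defi}
The maps $F_i$, $F_j$ \emph{commute transversally} if they commute and $(\wx,\whx)$ are coordinates on $\mathcal M$.
\end{defi}

Some such condition is needed, since every map commutes with itself. The Hessian of $\ESS$ with respect to $x$ is diagonal, and transversality means that all $\partial^2\ESS/\partial x_n^2$ are non-zero. If all of them vanish on $\mathcal M$, then $\whx$ is a function of $\wx$, so that $F_j$ differs from $F_i$ only by a lifted point transformation.

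We have $\ESS=\sum_nS_n^0$, where
\begin{align*}
S_n^0={}&L_i(x_{n+1},\wx_{n+1})-L_j(x_{n+1},\whx_{n+1})-\Lambda_{i0}(\wx_n,x_{n+1})+\Lambda_{j0}(\whx_n,x_{n+1})\\
&+L_j(\wx_n,z_n)-L_i(\whx_n,z_n)-\Lambda_{j0}(z_n,\wx_{n+1})+\Lambda_{i0}(z_n,\whx_{n+1})\\
&-L_0(\wx_n,\wx_{n+1})+L_0(\whx_n,\whx_{n+1}).
\end{align*}
For any functions $\Lambda_{ij}^{(n)}$ of two variables,
\begin{equation}\label{eq: Sn}
S_n=S_n^0+\Lambda_{ij}^{(n)}(\wx_n,\whx_n)-\Lambda_{ij}^{(n+1)}(\wx_{n+1},\whx_{n+1})
\end{equation}
is an octahedral action with the poles $x_{n+1}$, $z_n$ and the equator $\wx_n,\whx_n,\whx_{n+1},\wx_{n+1}$. It is the action of the three-point 2-form over a cube of the directions $0,i,j$.

\begin{theo}\label{th: comm}
The following statements are equivalent.
\begin{itemize}
\item[(a)] The maps $F_i$ and $F_j$ commute transversally.
\item[(b)] There exist functions $\Lambda_{ij}^{(n)}$ such that each $S_n$ is consistent, with a solution manifold $M_n$ through the base point on which the four equatorial fields are coordinates.
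\end{itemize}
The functions $\Lambda_{ij}^{(n)}$ are unique up to additive constants.
\end{theo}

\begin{proof}
Put $\xi_n=(\wx_n,\whx_n)$. The implication (b)$\Rightarrow$(a) is the superposition argument of \cite{BPS15}. Choose all $\xi_n$ freely and determine $x_{n+1}$, $z_n$ from $M_n$. Then all $dS_n$ vanish, and hence so does $d\ESS=\sum_n dS_n$.

Assume (a). The equation $\partial\ESS/\partial x_{n+1}=0$ contains only $x_{n+1}$, $\xi_n$, $\xi_{n+1}$. Its derivative with respect to $x_{n+1}$ is non-zero, since otherwise its differential would be a non-trivial relation between $d\wx$ and $d\whx$ on $\mathcal M$. The same holds for $z_n$. So these two equations express $x_{n+1}$ and $z_n$ through $\xi_n,\xi_{n+1}$. They define a four-dimensional manifold $M_n$. Let $W_n(\xi_n,\xi_{n+1})$ be the restriction of $S_n^0$ to it.

The function $\ESS$ is constant on $\mathcal M$, so $\sum_nW_n(\xi_n,\xi_{n+1})$ is constant in the independent variables $\xi_n$. Since $N\ge3$, the variables $\xi_n$ and $\xi_{n+1}$ occur together only in $W_n$. Therefore $W_n$ is a function of $\xi_n$ plus a function of $\xi_{n+1}$, and constancy of the sum gives
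\[
W_n=\Lambda_{ij}^{(n+1)}(\xi_{n+1})-\Lambda_{ij}^{(n)}(\xi_n)+\mathrm{const}.
\]
With these functions, $S_n$ is constant on $M_n$. Its derivatives with respect to the two poles vanish on $M_n$, so the other four derivatives vanish as well. This proves (b). Conversely, (b) forces the last formula, which gives uniqueness.
\end{proof}

\section{Three-leg equations}\label{sect: three-leg}

From now on, $a,b,c,d$ denote distinct elements of $\{1,2,3,4\}$.

\begin{defi}\label{def: three-leg}
A \emph{three-leg equation} is a three-dimensional manifold with functions $x_1,\dots,x_4$, any three of which are coordinates, and with nowhere vanishing functions $\mu_1,\dots,\mu_4$ such that
\[
\sum_a\mu_a\,dx_a=0,\qquad\text{and each }\ B_{ab}:=\frac1{\mu_a\mu_b}\ \text{ depends only on }x_a,x_b.
\]
\end{defi}

For fixed $x_a$ we have $\sum_{b\ne a}dx_b/B_{ab}=0$, and integration gives the usual three-leg form centered at $x_a$. The definition is invariant under changes of the individual variables, with the forms $\mu_a\,dx_a$ kept fixed. The $\mu_a$ are unique up to a common constant factor, because the square of any admissible factor is a function of each pair $x_a,x_b$ alone.

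The basic example is an equation $\Q=0$ with a multi-affine polynomial $\Q$ whose partial derivatives $\Q_a$ are non-zero. With $\mu_a=\Q_a(\Q_1\Q_2\Q_3\Q_4)^{-1/2}$, the function $B_{ab}$ coincides on $\Q=0$ with the \emph{biquadratic} $\Q_c\Q_d-\Q\Q_{cd}$, which is independent of $x_c,x_d$, cf.~\cite{ABS03,ABS09}.

\begin{lemma}\label{lem: cocycle}
Let numbers $Y_{ac}$ satisfy $Y_{ac}-Y_{bc}=Y_{ad}-Y_{bd}$ for all $a,b,c,d$. Then $Y_{ac}=A_c-C_a$ for some numbers $A_c$, $C_a$.
\end{lemma}
\begin{proof}
Denote the common value by $\sigma_{ab}=-\sigma_{ba}$. Computing all three terms with the index $d$, we get $\sigma_{ab}+\sigma_{bc}+\sigma_{ca}=0$. So $\sigma_{ab}=C_b-C_a$, and $Y_{ac}+C_a$ is independent of $a$.
\end{proof}

We denote the Schwarzian derivative by $\{\,\cdot\,;\,\cdot\,\}$, and put
\[
D_aB=B\,\partial_a^2B-\tfrac12(\partial_aB)^2 .
\]
Note that $D_a(-B)=D_aB$.

\begin{lemma}\label{lem: schwarz}
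For any three-leg equation, the following holds.
\begin{itemize}
\item[(i)] The functions $Y_{ac}=\mu_c^2\,D_aB_{ac}$ satisfy $Y_{ac}-Y_{bc}=Y_{ad}-Y_{bd}$.
\item[(ii)] Let $X_a(x_a)$ be new coordinates, and $s_a=\{X_a;x_a\}$. The equation is multi-affine in $X_1,\dots,X_4$ if and only if there are functions $r_c(x_c)$ such that
\begin{equation}\label{eq: sr}
D_aB_{ac}+s_aB_{ac}^2=r_c\qquad\text{for all }a\ne c.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
On a curve where $x_c,x_d$ are constant, introduce a parameter by $dt=dx_a/B_{ac}=-dx_b/B_{bc}$. Then $\{x_a;t\}=D_aB_{ac}$ and $\{x_b;t\}=D_bB_{bc}$. Since $dt^2=\mu_b^2\mu_c^2\,dx_b^2$, the chain rule for the Schwarzian gives
\[
\{x_a;x_b\}=\mu_b^2\,(Y_{ac}-Y_{bc}).
\]
The left-hand side is unchanged when $c$ and $d$ are interchanged. This proves (i).

By the chain rule, $\{X_a;t\}$ equals the left-hand side $R_{ac}(x_a,x_c)$ of \eqref{eq: sr}. So $X_a$ is a M\"obius function of $X_b$ on all these curves if and only if $R_{ac}=R_{bc}$. As $x_a,x_b,x_c$ are independent, the latter condition for all $a,b,c$ is equivalent to \eqref{eq: sr}.

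A multi-affine equation clearly has this M\"obius property. Conversely, let $X_4=F(X_1,X_2,X_3)$ be M\"obius in each variable separately. Invariance of the cross-ratio expresses $F$ rationally through $X_1$ and three slices $F(\mathrm{const},X_2,X_3)$. By induction on the number of variables, $F$ is rational. In lowest terms, its numerator and denominator have degree at most one in each variable.
\end{proof}

\section{From corner equations to quad-equations}\label{sect: main}

We label the vertices of the cube by the even subsets of $\Omega=\{1,2,3,4\}$:
\[
x_{ij}\leftrightarrow\{i,j\},\qquad x_i\leftrightarrow\{i,4\},\qquad x\leftrightarrow\Omega,\qquad x_{123}\leftrightarrow\emptyset .
\]
We write $ab$ for $\{a,b\}$, $\bar u$ for the complement of $u$, and $u+a$ for the symmetric difference of $u$ and $\{a\}$. The octahedron has the vertices $ab$ and the edges $\{ab,ac\}$.

An odd subset $q$ is called a \emph{quad}. Its vertices are the four sets $u=q+a$, and for these we write $u\sim q$. The eight quads are the six faces of the cube and its two inscribed tetrahedra. Each quad contains one triangle of the octahedron and one of the vertices $\emptyset$, $\Omega$. Two vertices $u$ and $u+a+b$ lie in exactly two quads, $u+a$ and $u+b$.

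\begin{defi}
A \emph{cube system} consists of eight multi-affine equations $\Q^q=0$, one in the four fields of each quad, with a common four-dimensional solution manifold on which all first partial derivatives of the $\Q^q$ are non-zero.
\end{defi}

Thus, a cube system is a 3D consistent system of quad-equations with the tetrahedron property, where different faces may carry different equations, as in \cite{ABS09,Bol11}.

\begin{theo}\label{th: main}
\begin{itemize}
\item[(i)] Let $S$ be a regular consistent octahedral action. Near a generic point of $M$, there exist two further functions $x_\emptyset$, $x_\Omega$ on $M$ and eight coordinates $X_u=X_u(x_u)$ in which $M$ is the solution manifold of a cube system. The $X_u$ are unique up to M\"obius transformations. In these coordinates, each $1/h_{uv}$ is a constant multiple of the biquadratic attached to $uv$ by either quad containing this edge.
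\item[(ii)] Conversely, the solution manifold of any cube system, with $x_\emptyset$ and $x_\Omega$ omitted, is the solution manifold of a consistent octahedral action with all $h_{uv}\ne0$. This action is unique up to a constant factor and an additive constant.
\end{itemize}
\end{theo}

For the equations of \cite{ABS03}, existence in (ii) is due to \cite{BPS14}, and coincidence of the biquadratics along an edge is a basic tool of \cite{ABS09,Bol11}. We give a proof covering all cube systems. The next four subsections contain the proof of the theorem. In the first two of them we use only that $S$ is consistent and that all $h_{uv}\ne0$.

\subsection{Normal form of the tangent space}\label{sect: normal}

\begin{lemma}\label{lem: normal}
There are nowhere vanishing functions $\rho_a$ and $\lambda_{ab}=-\lambda_{ba}$ on $M$ with the following properties. Put $w_a=\rho_a^2$, $\theta_{ab}=\lambda_{ab}\,dx_{ab}$ and $\beta_a=\sum_{b\ne a}\rho_b\theta_{ab}$. Then
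\begin{equation}\label{eq: normal}
w_1+w_2+w_3+w_4=0,\qquad TM=\{(\beta_1,\dots,\beta_4)\in\C\rho\}\subset\C^6,
\end{equation}
and
\begin{equation}\label{eq: H}
h_{ab,ac}=\rho_b\rho_c\lambda_{ab}\lambda_{ac},\qquad H_{ab,ab}=(w_a+w_b)\lambda_{ab}^2 .
\end{equation}
\end{lemma}
\begin{proof}
The Hessian annihilates $TM$, so its rank is at most 2. For an edge $uv$, the minor with rows $u,v$ and columns $\bar u,\bar v$ is non-zero. So the rank is 2 and $\ker H=TM$.

On each triangle $\{ab,ac,ad\}$, choose $p_{ab},p_{ac},p_{ad}$ whose pairwise products are the three functions $h$, so that $h_{ab,ac}=p_{ab}p_{ac}$. These four triangles contain every edge exactly once. The minor with rows $ab,ac,bc$ and columns $ab,ad,bd$ vanishes, which gives
\[
H_{ab,ab}=\frac{h_{ab,ac}\,h_{ab,ad}}{h_{ac,ad}}+\frac{h_{ab,bc}\,h_{ab,bd}}{h_{bc,bd}}=p_{ab}^2+p_{ba}^2 .
\]
Hence, as a quadratic form, $H=\sum_a\beta_a^2$ with $\beta_a=\sum_bp_{ab}\,dx_{ab}$.

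The map $\beta:\C^6\to\C^4$ has the columns $p_{ab}e_a+p_{ba}e_b$, so its rank is at least 3. It is not surjective, since otherwise $H$ would have rank 4. Its image is therefore a hyperplane $\rho^\perp$. The relations $\rho_ap_{ab}+\rho_bp_{ba}=0$ show that all $\rho_a\ne0$ and that $\lambda_{ab}=p_{ab}/\rho_b$ is skew-symmetric. Since $H$ has rank 2, the standard quadratic form is degenerate on $\rho^\perp$. Thus $\sum\rho_a^2=0$, and the kernel of this form on $\rho^\perp$ is $\C\rho$.
\end{proof}

The rest of this subsection uses only \eqref{eq: normal}. On the exterior algebra of $\C^4$, with its standard basis $e_u$, $u\subset\Omega$, consider the operators
\[
\gamma(y)=y\wedge{}+\iota_y,\qquad y\in\C^4,\qquad \gamma(y)^2=\textstyle\sum_ay_a^2 .
\]
The matrix of $\gamma(y)$ is symmetric. Its only non-zero entries are $\gamma(y)_{u,u+a}=\pm y_a$, with signs independent of $y$. Put $\gamma=\gamma(\rho)$, so that $\gamma^2=0$.

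For $u=\{a<b\}$, put $\theta_u=\theta_{ab}$ and $\lambda_u=\lambda_{ab}$, and let $\theta=\sum_{|u|=2}\theta_ue_u$. Then $\iota_\rho\theta=-\sum\beta_ae_a$. On $M$, define a 1-form $\theta_\emptyset$ by $\beta_a=\rho_a\theta_\emptyset$. Then
\[
\iota_\rho\theta=-\theta_\emptyset\,\rho,\qquad \iota_\rho(\rho\wedge\theta)=-\rho\wedge\iota_\rho\theta=0 .
\]
So there is a 1-form $\theta_\Omega$ on $M$ with $\rho\wedge\theta=-\theta_\Omega\,\iota_\rho e_\Omega$. Thus, $\Theta=\sum_{u\ \mathrm{even}}\theta_ue_u$ maps $TM$ isomorphically onto the even part of $\ker\gamma$. In components,
\begin{equation}\label{eq: quad rel}
\sum_a\gamma_{q,q+a}\,\theta_{q+a}=0\qquad\text{for every quad }q.
\end{equation}
Projectively, this is M\"obius' configuration of eight points and eight planes.

For each quad $q$, define a vector field $V_q$ on $M$ by $\Theta(V_q)=\gamma e_{\bar q}$. We will use three facts.
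\begin{itemize}
\item[(F1)] $\theta_u(V_q)=0$ if and only if $u\sim q$.
\item[(F2)] Any three of the forms $\theta_u$, $u\sim q$, together with any $\theta_v$, $v\not\sim q$, form a coframe.
\item[(F3)] Any three of the fields $V_q$, $q\sim u$, form a basis of $\ker\theta_u$.
\end{itemize}
Fact (F1) holds because every vertex lies in exactly one of the quads $q$, $\bar q$. If three of the forms $\theta_u$, $u\sim q$, vanish on a vector, then so does the fourth. Relation \eqref{eq: quad rel} for the quad $\bar q+a+b$ then fixes the ratio of $\theta_{\bar q+a}$ and $\theta_{\bar q+b}$, so the vector is a multiple of $V_q$. This gives (F2). Finally, $\theta_{u+b+c}$ vanishes on $V_{u+b}$ and $V_{u+c}$ but not on $V_{u+a}$, which gives (F3).

\subsection{The two missing fields}

\begin{lemma}\label{lem: hidden}
There are functions $x_\emptyset$, $x_\Omega$ on $M$ with $\theta_\emptyset=\lambda_\emptyset\,dx_\emptyset$ and $\theta_\Omega=\lambda_\Omega\,dx_\Omega$. For every quad $q$, the fields $x_{q+a}$ satisfy a three-leg equation with $\mu_a=\gamma_{q,q+a}\lambda_{q+a}$.
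\end{lemma}
\begin{proof}
For a triangle $u,v,v'$ of the octahedron, contained in the quad $q$, put
\begin{equation}\label{eq: omega}
\omega_q=\frac{dx_u}{h_{vv'}}+\frac{dx_v}{h_{v'u}}+\frac{dx_{v'}}{h_{uv}} .
\end{equation}
By \eqref{eq: H}, $\omega_q$ is proportional to $\beta_a$ if $q=\{a\}$, and to $\rho_c\theta_{ab}+\rho_a\theta_{bc}+\rho_b\theta_{ca}$ if $q=\{a,b,c\}$. Hence $\omega_q$ is a non-zero multiple of $\theta_\emptyset$ in the first case and of $\theta_\Omega$ in the second.

The form $\omega_q$ involves only three variables, all annihilated by $V_q$. So the contraction of $\omega_q\wedge d\omega_q$ with $V_q$ is zero. It follows that the kernel of the 3-form $\theta_\emptyset\wedge d\theta_\emptyset$ contains all $V_q$ with $q\sim\emptyset$. These span a three-dimensional space, so the 3-form vanishes. The same argument applies to $\theta_\Omega$. The Frobenius theorem now gives $x_\emptyset$ and $x_\Omega$.

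It remains to show that for $v=u+a+b$ the product $\rho_a\rho_b\lambda_u\lambda_v$ depends only on $x_u,x_v$. For an edge of the octahedron, it equals $\pm h_{uv}$. For the other pairs, we compute on $M$, modulo $dx_{ab}$:
\begin{align*}
d\,\partial_{ab}(f_{ab,ac}+f_{ab,ad})&\equiv\lambda_{ab}\rho_b\,\beta_a=\rho_a\rho_b\lambda_{ab}\lambda_\emptyset\,dx_\emptyset,\\
d\,\partial_{ab}(f_{ab,ac}+f_{ab,bc})&\equiv-\lambda_{ab}\rho_c\,(\rho_c\theta_{ab}+\rho_a\theta_{bc}+\rho_b\theta_{ca})=\pm\rho_c\rho_d\lambda_{ab}\lambda_\Omega\,dx_\Omega .
\end{align*}
So the first sum of derivatives is a function of $x_{ab},x_\emptyset$, and the second is a function of $x_{ab},x_\Omega$. The products in question are, up to sign, their derivatives with respect to $x_\emptyset$ and $x_\Omega$.
\end{proof}

Thus, every pair $u$, $v=u+a+b$ carries a function
\begin{equation}\label{eq: B}
B_{uv}(x_u,x_v)=\pm\frac1{\rho_a\rho_b\lambda_u\lambda_v},
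\end{equation}
which, up to sign, is the same for both quads containing $u$ and $v$.

\subsection{Proof of multi-affinity}

Now let $S$ be regular. By \eqref{eq: H}, this means that $w_a+w_b\ne0$ for all $a\ne b$. We first solve \eqref{eq: sr} pointwise, for all eight quads at once. Then we show that the solution depends on the right variables.

\begin{lemma}\label{lem: pointwise}
There are unique functions $s_u$, $r_u$ on $M$, with $u$ even, such that
\begin{equation}\label{eq: sr cube}
D_uB_{uv}+s_uB_{uv}^2=r_v\qquad\text{whenever }v=u+a+b.
\end{equation}
\end{lemma}
\begin{proof}
Fix a point of $M$. Put $y_{ab}(v)=\lambda_v^2\,D_uB_{uv}$ with $u=v+a+b$, so that $y_{ab}=y_{ba}$. In terms of $r^*(v)=\lambda_v^2r_v$ and $s^*(u)=s_u/\lambda_u^2$, system \eqref{eq: sr cube} reads
\[
y_{ab}(v)=r^*(v)-\frac{s^*(v+a+b)}{w_aw_b}.
\]
Lemma \ref{lem: schwarz}(i), applied to the quad $q$, gives
\[
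w_c\,(y_{ac}-y_{bc})(q+c)=w_d\,(y_{ad}-y_{bd})(q+d).
\]
The eight functions $\chi_\epsilon(u)=\prod_{a\in u}\epsilon_a$, where $\epsilon\in\{\pm1\}^4$ and $\epsilon_4=1$, form a basis of the functions on even sets, and also of the functions on odd sets. They satisfy $\chi_\epsilon(u+a)=\epsilon_a\chi_\epsilon(u)$. Expand $y_{ab}$, $r^*$, $s^*$ in this basis, and denote the coefficients of one $\chi_\epsilon$ by the same letters. With $w'_a=\epsilon_aw_a$, we know that
\[
w'_c(y_{ac}-y_{bc})=w'_d(y_{ad}-y_{bd}),
\]
and we have to find numbers $r^*,s^*$ with $y_{ab}=r^*-s^*/(w'_aw'_b)$.

The four numbers $w'_a$ are not all equal. Otherwise $\sum w_a=0$ would force $w_a+w_b=0$ for some pair. By Lemma \ref{lem: cocycle}, $w'_cy_{ac}=A_c-C_a$. The symmetry of $y_{ac}$ becomes
\[
w'_aA_c-w'_cA_a=w'_aC_a-w'_cC_c .
\]
Summing this around triangles, we see that all $3\times3$ minors of the $4\times3$ matrix with the columns $\mathbf 1,w',A$ vanish. Hence $A=r^*w'+\mathrm{const}$. After subtracting this constant from both $A$ and $C$, the last formula says that $w'_aC_a=s^*$ is independent of $a$. This is the required solution.

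The solution is unique, because the products $w'_aw'_b$ are not all equal. As the unique solution of a linear system with holomorphic coefficients, it depends holomorphically on the point.
\end{proof}

\begin{lemma}\label{lem: one var}
The functions $s_u$ and $r_u$ depend only on $x_u$.
\end{lemma}
\begin{proof}
Let $u=q+a$ and $v=q+b$. The field $V_q$ annihilates all functions of $x_u,x_v$. Applying it to \eqref{eq: sr cube} and using \eqref{eq: B}, we get
\[
w_b\lambda_v^2\,V_q(r_v)=\frac{V_q(s_u)}{w_a\lambda_u^2}\qquad\text{for all }a\ne b.
\]
So the four left-hand sides and the four right-hand sides have a common value $t_q$.

For every even $u$, the identity $\gamma^2e_{\bar u}=0$ means that $\sum_a\gamma_{\bar u,\bar u+a}V_{u+a}=0$. Applying this to $r_u$, we obtain
\[
\sum_a\frac{\gamma_{\bar u,\bar u+a}}{w_a}\,t_{u+a}=0 .
\]
Since $\rho_a/w_a=1/\rho_a$, these eight equations say that $\gamma(\rho_1^{-1},\dots,\rho_4^{-1})$ annihilates $\sum_qt_qe_{\bar q}$. In view of $\sum w_a=0$, the square of this operator is
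\[
\sum_a\frac1{w_a}=\frac{(w_1+w_2)(w_1+w_3)(w_1+w_4)}{w_1w_2w_3w_4}\ne0 .
\]
Therefore all $t_q$ vanish. So $s_u$ and $r_u$ are annihilated by all $V_q$ with $q\sim u$, and by (F3) they are functions of $x_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: main}(i)]
Choose $X_u$ with $\{X_u;x_u\}=s_u(x_u)$. By Lemma \ref{lem: schwarz}(ii), all eight three-leg equations are multi-affine in these coordinates. The $\mu_a$ of a three-leg equation are unique up to a constant, so the functions $1/h_{uv}=\pm B_{uv}$ become constant multiples of the biquadratics.

Consider any other cube system with the same $M$. Its two additional fields are annihilated by the corresponding $V_q$, so by (F3) they are functions of $x_\emptyset$ and of $x_\Omega$. Lemma \ref{lem: schwarz}(ii) gives a solution of \eqref{eq: sr} for each quad. Two quads containing $v$ share a second vertex, so they give the same $r_v$. Hence the Schwarzians of the new coordinates solve \eqref{eq: sr cube}, and by Lemma \ref{lem: pointwise} they equal $s_u$.
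\end{proof}

\subsection{Proof of the converse}

\begin{proof}[Proof of Theorem \ref{th: main}(ii)]
Let $M$ be the solution manifold of a cube system. The forms $dx_\emptyset$ and $dx_\Omega$ are combinations of the other six differentials, so we can regard $M$ as a submanifold of $\C^6$.

The equation of the quad $\{a\}$ gives $dx_\emptyset=\beta'_a:=\sum_bA_{ab}\,dx_{ab}$ on $M$, with all $A_{ab}\ne0$. The three forms $\beta'_a-\beta'_4$ lie in the two-dimensional annihilator of $TM$. So there is a non-trivial relation $\sum w_a\beta'_a=0$ on $\C^6$ with $\sum w_a=0$. It reads $w_aA_{ab}+w_bA_{ba}=0$, so all $w_a\ne0$. Put $\rho_a=\sqrt{w_a}$ and $\lambda_{ab}=\rho_aA_{ab}/\rho_b$. Then $\lambda_{ab}=-\lambda_{ba}$ and $\beta_a=\rho_a\beta'_a$, and \eqref{eq: normal} holds, since both spaces in it have dimension 4.

We have $\theta_\emptyset=dx_\emptyset$. The form $dx_\Omega$ is non-zero by (F2) and vanishes on all $V_q$ with $q\sim\Omega$. By (F3), $\theta_\Omega=\lambda_\Omega\,dx_\Omega$.

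By (F2), relation \eqref{eq: quad rel} is proportional to $d\Q^q=0$. Hence there is a function $\kappa_q$ on $M$ such that
\[
\rho_a\rho_b\lambda_u\lambda_v=\pm\,\kappa_q/B^q_{uv}\qquad\text{for }u=q+a,\ v=q+b,
\]
where $B^q_{uv}$ is the biquadratic of $\Q^q$. So $\kappa_{u+a}/\kappa_{u+b}$ depends only on $x_u$ and $x_{u+a+b}$. Consider the identity
\[
\frac{\kappa_{u+a}}{\kappa_{u+b}}\cdot\frac{\kappa_{u+b}}{\kappa_{u+c}}\cdot\frac{\kappa_{u+c}}{\kappa_{u+a}}=1 .
\]
By (F2), the fields $x_u$, $x_{u+a+b}$, $x_{u+b+c}$, $x_{u+c+a}$ are independent. So the first factor does not depend on $x_{u+a+b}$. Interchanging the roles of the two vertices, we see that it does not depend on $x_u$ either. After multiplying all $\lambda_u$ by a common function, we may therefore assume that all $\kappa_q$ are constant.

Now $h_{ab,ac}:=\rho_b\rho_c\lambda_{ab}\lambda_{ac}$ depends only on $x_{ab},x_{ac}$. Choose functions $f_{uv}$ with these mixed derivatives, and let $S$ be their sum. On $M$,
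\[
d\,\partial_{ab}S\equiv\lambda_{ab}(\rho_b\beta_a-\rho_a\beta_b)=0\pmod{dx_{ab}} .
\]
So $\partial_uS=\phi_u'(x_u)$ on $M$ for some functions $\phi_u$, and $S-\sum\phi_u(x_u)$ is the required action.

Let $S'$ be a second such action. The row $u$ of its Hessian annihilates $TM$ and has a zero in the position $\bar u$. It is therefore proportional to the row $u$ of $H$. By symmetry of the Hessians, the six factors are equal to one function $\kappa$. As $\kappa=h'_{uv}/h_{uv}$ for every edge, $\kappa$ is constant. Then $S'-\kappa S$ is a sum of functions of one variable whose derivatives vanish on $M$, so it is constant.
\end{proof}

\paragraph{Example:} The exponential system. Consider the leg functions
\[
\psi_j(x)=\log(\alpha_j-e^x),\qquad\phi_{ij}(x)=\log\frac{\alpha_i-\alpha_je^x}{\alpha_j-\alpha_ie^x}
\]
used in \cite{BPS15}. This is the system of \cite[Section 5]{BPS14} mentioned in the introduction. Put $X_u=e^{x_u}$. The corner equation at $x_i$ says that the left-hand side of
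\[
\frac{\alpha_jX_i-X_{ij}}{X_i}\cdot\frac{\alpha_iX_i-\alpha_jX_j}{\alpha_jX_i-\alpha_iX_j}=\alpha_i-\frac{X}{X_i}
\]
is the same for both values of $j$. The displayed equation defines the missing field $X$. It is equivalent to
\[
\alpha_i(XX_j+X_iX_{ij})-\alpha_j(XX_i+X_jX_{ij})=(\alpha_i^2-\alpha_j^2)X_iX_j ,
\]
which is multi-affine and changes sign under $i\leftrightarrow j$. So on a single cube this system does come from quad-equations. However, the added leg is $\psi_i(x-x_i)$ and not $\psi_i(x_i-x)$. Theorem \ref{th: main} does not assert that the added legs are those of the 2-form, or that opposite faces carry the same equation.

\section{Non-regular systems}\label{sect: nonreg}

In this section, we denote two opposite fields of the octahedron by $y,z$. The fields on the equator between them are $t_1,\dots,t_4$, in cyclic order, and indices $m,n$ refer to these fields.

\begin{theo}\label{th: nonreg}
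Let $S$ be consistent, with all $h_{ym}$ and $h_{zm}$ non-zero. Near a generic point of $M$, and up to changes of the individual variables and an additive constant, the following holds.
\begin{itemize}
\item[(A)] If all twelve $h_{uv}$ are non-zero and $H_{yy}\equiv0$ on $M$, then, with two functions $G$, $K$ of one variable,
\[
S=(y+z)(t_1+t_2+t_3+t_4)+G(t_1+t_2)-G(-t_3-t_4)+K(t_2+t_3)-K(-t_4-t_1).
\]
\end{itemize}
If $t_1,\dots,t_4$ are coordinates on $M$ and $h_{23}\equiv0$, then $h_{41}\equiv0$, and one of the following two cases occurs.
\begin{itemize}
\item[(B)] $h_{12}h_{34}\ne0$, and $M$ is given by two three-leg equations, one for $(y,z,t_1,t_2)$ and one for $(y,z,t_3,t_4)$. Their functions $B_{yz}$ are opposite, and their other functions $B_{uv}$ are equal to $1/h_{uv}$.
\item[(C)] $h_{12}\equiv h_{34}\equiv0$, and $S=\sum_m\big(f_m(y,t_m)-f_m(z,t_m)\big)$.
\end{itemize}
Conversely, arbitrary $G,K$ in (A), an arbitrary pair of three-leg equations with opposite $B_{yz}$ in (B), and arbitrary $f_m$ in (C) give consistent actions, provided in (C) that $\sum_m\partial_yf_m$ has a zero.
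\end{theo}

\begin{proof}
(A) By \eqref{eq: normal} and \eqref{eq: H}, also $H_{zz}\equiv0$. The rows $y$ and $z$ of $H$ both annihilate $TM$ and vanish in the position $y$, so they are proportional. By (F2), $y,t_1,t_2,t_3$ are coordinates on $M$, and so are $z,t_1,t_2,t_3$.

The relation $\sum h_{ym}\,dt_m=0$ shows that $t_4$ is a function of $t_1,t_2,t_3$, and that the ratios of the $h_{ym}$ do not depend on $y$. Fix a value $y^0$ and take $\int h_{ym}(y^0,t_m)\,dt_m$ as new coordinates $t_m$. Then we can assume that $\Sigma:=\sum t_m=0$ on $M$. The four functions $h_{ym}(y,t_m)$ now coincide on $M$, so they depend only on $y$. The same is true for $z$. Changing $y$ and $z$, we make all eight functions equal to 1.

The form \eqref{eq: omega} of the triangle $y,t_m,t_{m+1}$ is $dy/h_{m,m+1}+dt_m+dt_{m+1}$. It is integrable by the proof of Lemma \ref{lem: hidden}, so $h_{m,m+1}$ is a function of $t_m+t_{m+1}$. The corner equations at $y$ and $z$ exclude non-constant terms depending only on $y$ or only on $z$. Thus
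\[
S=(y+z)\Sigma+S_0,\qquad S_0=\sum_mG_m(t_m+t_{m+1})+\sum_m\phi_m(t_m),
\]
and $S_0$ is constant on the hyperplane $\Sigma=0$.

Applying $\partial_1-\partial_2+\partial_3-\partial_4$, we get $\phi_1'-\phi_2'+\phi_3'-\phi_4'=0$ on this hyperplane. Hence $\phi_1''=-\phi_2''=\phi_3''=-\phi_4''=\kappa$ is a constant, and the linear parts of the $\phi_m$ can be absorbed in the $G_m$. With $\sigma=t_1+t_2$ and $\tau=t_2+t_3$, the restriction of $S_0$ to the hyperplane is
\[
G_1(\sigma)+G_3(-\sigma)+G_2(\tau)+G_4(-\tau)-\kappa\sigma\tau .
\]
It is constant, so $\kappa=0$ and $S$ has the stated form. Conversely, the corner equations of this action reduce to the two equations $\Sigma=0$ and $y+z+G'(\sigma)+K'(\tau)=0$.

\smallskip
(B), (C) Since the $t_m$ are coordinates on $M$, we have $H_{yy}H_{zz}\ne0$. As $H$ has rank at most 2 and $H_{yz}=0$,
\[
H_{mn}=\frac{h_{ym}h_{yn}}{H_{zz}}\,(k_mk_n-k),\qquad\text{where}\quad k_m=\frac{h_{zm}}{h_{ym}},\quad k=-\frac{H_{zz}}{H_{yy}} .
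\]
The equations $H_{13}=H_{24}=H_{23}=0$ give $k_1=k_2$, $k_3=k_4$ and $k_1k_3=k$. So $h_{41}\equiv0$. Moreover, $h_{12}$, $h_{34}$ and all $H_{mm}$ are non-zero if $k_1\ne k_3$, and they all vanish if $k_1=k_3$.

Let $k_1\ne k_3$. Then $M$ is given by the equation $\partial_1S=0$, which involves $y,z,t_1,t_2$, and the equation $\partial_3S=0$, which involves $y,z,t_3,t_4$. For the first of them, put
\[
(\mu_y,\mu_z,\mu_1,\mu_2)=H_{11}^{-1/2}\,(h_{y1},h_{z1},H_{11},h_{12}).
\]
The formula for $H_{mn}$ shows that $\mu_u\mu_v=h_{uv}$ for the five pairs other than $yz$. Further,
\[
d\,\partial_y(f_{y1}+f_{y2})\equiv\mu_y(\mu_1dt_1+\mu_2dt_2)\equiv-\mu_y\mu_z\,dz\pmod{dy}.
\]
So $\partial_y(f_{y1}+f_{y2})$ is a function of $y,z$, and hence so is $\mu_y\mu_z$. We have obtained a three-leg equation. The second equation is treated in the same way, and $\partial_yS=0$ shows that the two functions $B_{yz}$ are opposite.

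Conversely, given two such equations, choose $S$ with $h_{uv}=1/B_{uv}$ on the ten corresponding edges and $h_{23}=h_{41}=0$. The same computation gives $d\,\partial_uS\equiv0\pmod{dx_u}$ on their common solution manifold, for each of the six fields $x_u$. It remains to subtract functions of one variable.

Let $k_1\equiv k_3$. The row $m$ of $H$ gives $dy+k_1dz=0$, so we can assume that $z=y$ on $M$. Then $h_{zm}(y,t_m)=-h_{ym}(y,t_m)$, and $S$ has the form (C) up to functions of one variable. The corner equations at $t_m$ exclude the terms depending on $t_m$. The sum of the corner equations at $y$ and $z$ shows that the other terms are $\phi(y)-\phi(z)$, which can be absorbed in $f_1$. Conversely, all corner equations of (C) hold if $y=z$ and $\sum_m\partial_yf_m=0$.
\end{proof}

\begin{rem}
Regularity cannot be dropped from Theorem \ref{th: main}(i). Indeed, take $G''(t)=e^{-t^2}$ in (A). Then $1/h_{12}=e^{(t_1+t_2)^2}$ is not a finite sum of products of functions of one variable, so it is not a biquadratic in any coordinates. By Theorem \ref{th: main}(ii), this action does not come from a cube system. A similar degenerate family with an arbitrary function appears in \cite{Adl00}.
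\end{rem}

To make case (B) explicit, we have to find all three-leg equations. They define hexagonal 4-webs of surfaces in the sense of \cite{BB38}. The following statement may be known in that setting, and we include a proof.

\begin{prop}\label{prop: web}
Near a generic point and in suitable coordinates, every three-leg equation is either multi-affine or, after renumbering, of the form $x_1+x_2=G(x_3+x_4)$.
\end{prop}
\begin{proof}
In this proof, the four indices run through the group $\Z_2\times\Z_2=\{0,1,2,3\}$ and are added in this group. Put $\theta_a=\mu_a\,dx_a$, so that $\sum\theta_a=0$.

Call a family of 1-forms $\nu_a$ \emph{odd} if $\nu_a+\nu_b\equiv0\pmod{\theta_a,\theta_b}$ for $a\ne b$. Every odd family is of the form
\begin{equation}\label{eq: odd}
\nu_a\equiv c_1\theta_{a+1}+c_2\theta_{a+2}+c_3\theta_{a+3}\pmod{\theta_a},
\end{equation}
with a coefficient vector $c$ which is unique modulo $\mathbf 1=(1,1,1)$. Indeed, the families \eqref{eq: odd} are odd, so we may subtract one of them and assume $\nu_0\equiv0$. Then $\nu_a\equiv p_a\theta_0\pmod{\theta_a}$ with $p_a+p_b=0$ for all distinct $a,b\in\{1,2,3\}$, and so all $p_a$ vanish.

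The family $\eta_a=d\log\mu_a^2$ is odd by Definition \ref{def: three-leg}. Let $g$ be its coefficient vector.

Suppose first that two components of $g$ coincide identically, say $g_2\equiv g_3$. Then $\mu_0,\mu_1$ depend only on $x_0,x_1$, and $\mu_2,\mu_3$ depend only on $x_2,x_3$. Fixing $x_2$ in $\mu_0/\mu_1=B_{12}/B_{02}$, we see that this ratio is a function of $x_0$ times a function of $x_1$. In suitable coordinates, therefore, $\mu_0=\mu_1$, and likewise $\mu_2=\mu_3$. This gives $x_0+x_1=G(x_2+x_3)$.

Now let the components of $g$ be distinct. By Lemmas \ref{lem: cocycle} and \ref{lem: schwarz}(i), equations \eqref{eq: sr} have a solution in which $s_a$, $r_a$ are functions of all variables. For any function $\tau$, we may replace it by $s_a+\tau\mu_a^2$, $r_a+\tau\mu_a^{-2}$. Write
\[
\mu_a^{-2}\,ds_a=\sigma_a+\nu_a,\qquad\mu_a^2\,dr_a=\sigma_a-\nu_a .
\]
Differentiating \eqref{eq: sr}, we get $\sigma_a+\nu_a\equiv\sigma_b-\nu_b\pmod{\theta_a,\theta_b}$. So the family $\nu_a$ is odd, with some coefficient vector $c$, and $\sigma_a\equiv\sigma_b\pmod{\theta_a,\theta_b}$.

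Let $\sigma$ be the 1-form which agrees with the $\sigma_a$ on the three lines $\ker\theta_a\cap\ker\theta_b$, $a,b\in\{1,2,3\}$. Then $\sigma\equiv\sigma_a\pmod{\theta_a}$ for $a=1,2,3$, and consequently also for $a=0$. The restrictions of $\mu_a^2(\sigma+\nu_a)$ and of $\mu_a^{-2}(\sigma-\nu_a)$ to the surfaces $x_a=\mathrm{const}$ are closed. Adding and subtracting these two conditions, we find
\begin{equation}\label{eq: closed}
(d\sigma+\eta_a\wedge\nu_a)\wedge\theta_a=0,\qquad(d\nu_a+\eta_a\wedge\sigma)\wedge\theta_a=0 .
\end{equation}
The form $\theta_{a+1}\wedge\theta_{a+2}\wedge\theta_{a+3}$ does not depend on $a$. Therefore
\[
\eta_a\wedge\nu_a\wedge\theta_a=-\det(g,c,\mathbf 1)\,\theta_1\wedge\theta_2\wedge\theta_3\qquad\text{for all }a.
\]
Summing the first equation in \eqref{eq: closed} over $a$, we get $\det(g,c,\mathbf 1)=0$. The above change of the solution replaces $c$ by $c+\tau g$. So we can achieve $\nu_a\equiv0\pmod{\theta_a}$.

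The second equation in \eqref{eq: closed} now reads $\eta_a\wedge\sigma\wedge\theta_a=0$. For $\sigma=\sum_bp_b\theta_b$, this means that
\[
(g_2-g_3)\,p_{a+1}+(g_3-g_1)\,p_{a+2}+(g_1-g_2)\,p_{a+3}=0\qquad\text{for all }a.
\]
On the three non-trivial characters of the group, this convolution operator has the non-zero eigenvalues $2(g_2-g_3)$, $2(g_3-g_1)$, $2(g_1-g_2)$. So $p_b$ is independent of $b$, and $\sigma=0$. Thus $s_a$ and $r_a$ depend only on $x_a$, and Lemma \ref{lem: schwarz}(ii) applies.
\end{proof}

Both types do occur. For the equation $x_1+x_2=G(x_3+x_4)$, one can take $\mu_1=\mu_2=(G')^{-1/2}$ and $\mu_3=\mu_4=-(G')^{1/2}$.

\begin{cor}\label{cor: all}
Let $F_i$ and $F_j$ commute transversally. Near a generic point of $\mathcal M$, each action $S_n$ either comes from a cube system as in Theorem \ref{th: main}, or is of one of the types (A), (B), (C).
\end{cor}
\begin{proof}
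By Theorem \ref{th: comm}, $S_n$ is consistent and its equatorial fields are coordinates on $M_n$. The eight functions $h_{uv}$ at the poles are non-zero by assumption. If one of the other four vanishes identically, we are in case (B) or (C). Otherwise all twelve are non-zero at a generic point. Then either $S_n$ is regular there, or some $H_{uu}$ vanishes identically, which is case (A) for the poles $u,\bar u$.
\end{proof}

\section{Zero curvature representation}\label{sect: zcr}

We return to the notation of section \ref{sect: comm}.

\begin{theo}\label{th: zcr}
Let $F_i$ and $F_j$ commute transversally. Suppose that all $S_n$ are regular, and that none of the mixed derivatives $\partial_1\partial_2\Lambda_{ij}^{(n)}$ is a product of two functions of one variable. Then, near a generic point, there are coordinates $\wX_n(\wx_n)$ and $Z_n(z_n)$ in which the equations $p_n=-\partial\ELL_i/\partial x_n$ of the map $F_i$, taken at $(x,p)$ and at $F_j(x,p)$, read
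\[
\wX_n=U_n[\wX_{n-1}],\qquad Z_n=\widehat U_n[Z_{n-1}],
\]
with M\"obius transformations $U_n$, $\widehat U_n$ depending on $(x,p)$. Moreover, there are M\"obius transformations $A_n$ such that
\[
\widehat U_n\,A_{n-1}=A_n\,U_n .
\]
In particular, $F_j$ preserves the conjugacy class of the monodromy $T=U_N\cdots U_1$. The values of $F_i$ correspond to fixed points of $T$, so there are at most two of them unless $T$ is the identity.
\end{theo}
\begin{proof}
The actions $S_{n-1}$ and $S_n$ share the edge $(\wx_n,\whx_n)$, with the same function $B$ up to sign. Subtracting the two equations \eqref{eq: sr cube} for this edge, we get $(s-s')(\wx_n)\,B^2=(r-r')(\whx_n)$. Since $B$ is not a product, $s=s'$. So both actions define the same coordinate $\wX_n$, up to a M\"obius transformation.

Fix $(x,p)$, and hence $\whx$. Consider the curve in $M_n$ on which the triangle $x_{n+1},\whx_n,\whx_{n+1}$ is fixed. It is an orbit of some $V_q$, so all four fields of $q$ are constant on it. Any two of the other fields lie in a quad whose remaining two vertices belong to $q$. By multi-affinity, on this curve
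\[
Z_n=A_n[\wX_n]=A'_n[\wX_{n+1}]
\]
with M\"obius transformations $A_n$, $A'_n$.

The equation $p_{n+1}=-\partial\ELL_i/\partial x_{n+1}$ is the corner equation $\partial S_n/\partial x_{n+1}=0$. Thus $U_{n+1}=(A'_n)^{-1}A_n$. The $n$-th equation of $F_i$ at $F_j(x,p)$ is $\partial(S_{n-1}+S_n)/\partial\whx_n=0$, and it does not contain $\wx_n$. For any value of $\wX_n$, both summands vanish at $Z_{n-1}=A'_{n-1}[\wX_n]$, $Z_n=A_n[\wX_n]$. Hence $\widehat U_n=A_n(A'_{n-1})^{-1}$, and $\widehat U_nA_{n-1}=A_nU_n$ follows.
\end{proof}

\section{Conclusions}

The sufficient condition for commutativity found in \cite{BPS15} is also necessary for transversally commuting maps, and it can be solved without any ansatz for the Lagrangians. In the regular case, three-point pluri-Lagrangian systems and multi-affine 3D consistent systems with the tetrahedron property determine each other on an elementary cube. The search for explicit normal forms is thereby reduced to the algebraic problem treated in \cite{ABS09,Bol11}, whose results we have not used. This also relates the two approaches to relativistic Toda-type systems, by 2-forms and by quad-equations, whose connection was left open in \cite{BPS15}.

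Our results are local and concern one cube at a time. We have not studied the analytic continuation of the coordinates $X_u$, nor the constant value of $S$ on $M$, which enters the closure relation. The classification of consistent 2-forms depending on all four vertices of a square remains open.

\end{document}
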